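\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equivariant spectral rigidity on $S^2$]{An elementary proof of equivariant spectral rigidity for $S^1$-invariant metrics on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Dryden, Macedo and Sena-Dias on recovering single well $S^1$-invariant metrics on $S^2$ from the asymptotic equivariant spectrum. Their semi-classical computation is replaced by Taylor's formula applied to one explicit integral. Both computations leave a sign undetermined at each level of the well, and we fix these signs by letting the weight become complex. The resulting proof does not need the single well hypothesis.
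\end{abstract}

\maketitle

\section{Introduction}

Can a sphere of revolution be recovered from its frequencies of vibration? Jochen Br\"uning and Ernst Heintze \cite{bh} showed that it can among mirror symmetric surfaces, and Steve Zelditch \cite{z} did so among generic analytic surfaces of ``simple type.'' One may hope to do without symmetry and analyticity if each frequency comes labelled with its angular momentum.

To make this precise, write a smooth $S^1$-invariant metric on $S^2$, normalized to have area $4\pi$, in action-angle coordinates:
\[
v(x)\,dx^2+\frac{d\theta^2}{v(x)},\qquad -1<x<1.
\]
Here $v=\ddot g$, where $g$ is the symplectic potential. An eigenvalue of the Laplacian has \emph{weight} $m$ if it has an eigenfunction of the form $u(x)e^{im\theta}$. The \emph{asymptotic equivariant spectrum} records the eigenvalues of weight $m$ for all integers $m$ with $|m|>K$, where $K$ may be as large as we like. Emily Dryden, Victor Guillemin and Rosa Sena-Dias \cite{dgs} recovered even convex $v$ from these data. Dryden, Diana Macedo and Sena-Dias then treated \emph{single wells}, that is, functions $v$ which decrease on $(-1,0)$ and increase on $(0,1)$.

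\begin{thm}\cite[Thm.~1.4]{dms}\label{thm:dms}
Two $S^1$-invariant metrics on $S^2$ that are given by single wells and have the same asymptotic equivariant spectrum are isometric.
\end{thm}

Our goal is a simple and complete proof of Theorem \ref{thm:dms}. The argument makes no use of the shape of $v$, so we will prove the following statement.

\begin{thm}\label{main}
Let $v$ and $\tilde v$ define smooth $S^1$-invariant metrics on $S^2$. If these metrics have the same eigenvalues of weight $m$ for all sufficiently large integers $m$, then $\tilde v(x)\equiv v(x)$ or $\tilde v(x)\equiv v(-x)$.
\end{thm}

This also answers two questions raised in \cite{dms}: the asymptotic equivariant spectrum detects whether $v$ is a single well, and it determines $v$ when there are several wells.

The argument of \cite{dms} expands a spectral measure to second order, using a recursion for semi-classical symbols and stationary phase, and then inverts the resulting integral transforms. Its outcome is the unordered pair $\{f_1'(s),f_2'(s)\}$ for each $s$, where $f_1,f_2$ are the inverses of $v(x)$ and $v(-x)$ on $(0,1)$. We obtain the same information in about a page, from the sums $\sum_j\lambda_j^{-k}$.

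The passage in \cite{dms} from these pairs of numbers to the pair of functions $\{f_1,f_2\}$ needs a further argument. Let $f(s)=\sqrt{1-1/s}$, which corresponds to the round metric, and let $\chi_1,\chi_2$ be small bump functions with disjoint supports in $(1,\infty)$. The choices
\[
f_{1,2}=f\pm(\chi_1+\chi_2)\qquad\text{and}\qquad f_{1,2}=f\pm(\chi_1-\chi_2)
\]
give non-isometric single wells with the same unordered pair at every $s$. Yves Colin de Verdi\`ere \cite{cdv} pointed out this obstruction for Schr\"odinger operators, where it persists to all orders in $\hbar$, and he excluded it by a genericity assumption. Guillemin and Hamid Hezari \cite{gh} and Matthew West \cite{w} showed that the exact eigenvalues distinguish certain pairs of this kind. Since Theorem \ref{thm:dms} has no genericity assumption, we too use the exact eigenvalues. Everything after \S\ref{sec:expansion} serves this one purpose, and it needs only ordinary differential equations and functions of a complex variable.

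Several of our techniques are borrowed. The plan of recovering a well from two invariants goes back to David Gurarie \cite{gu}, Colin de Verdi\`ere \cite{cdv}, and Guillemin and Zuoqin Wang \cite{gw}. Martin Engman \cite{e} computed and used the sums above for $k=1$. Complex angular momentum is due to Tullio Regge \cite{r}; see \cite{ra,dn} for its use in uniqueness theorems. Lemma \ref{lemma:abel} rests on the classical non-locality and positivity of Abel's kernel, and the end of the proof of Proposition \ref{prop:caps} is modelled on Barry Simon's local Borg--Marchenko theorem \cite{s}.

In \S\ref{sec:expansion} we compute the two invariants. In \S\ref{sec:weight} we show that the data extend to complex weights. Theorem \ref{main} is proved in \S\ref{sec:inverse}, first near the poles and then on the whole sphere.

\section{Asymptotic expansion of the spectral sums}\label{sec:expansion}

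Set $y=\dot g(x)\in\bbR$ and $w(y)=1/v(x)$. Then $w\,dy=dx$ and the metric is $w(y)(dy^2+d\theta^2)$. Smoothness at the poles means that $v-(1-x^2)^{-1}$ is smooth on $[-1,1]$ (see \cite{af}). Hence $e^{\mp2y}$ is a smooth coordinate near $x=\pm1$, and
\[
w(y)=\omega_+(e^{-2y})=\omega_-(e^{2y}),\qquad \omega_\pm\in C^\infty[0,\infty),\quad \omega_\pm(0)=0<\omega_\pm'(0).
\]
In particular $w$ and all its derivatives are $O(e^{-2|y|})$. There is also an $s_0>0$ such that, for $0<s\le s_0$, the set $\{w>s\}$ is an interval $(y_-(s),y_+(s))$ and $w'(y_\pm(s))\ne0$. Put
\begin{equation}\label{lc}
\ell=y_+-y_-,\qquad c=y_++y_-,\qquad\text{so that}\qquad \omega_\pm^{-1}=e^{-\ell\mp c}.
\end{equation}
Since $e^{2c}=\omega_-^{-1}/\omega_+^{-1}$, the function $c$ is smooth on $[0,s_0]$. We choose the additive constant in $y$ so that $c(0)=0$. \emph{Reflecting} the metric replaces $w(y)$ by $w(-y)$ and $c$ by $-c$. We must recover $w$ up to reflection.

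The eigenvalues $\lambda_j(m)$ of weight $m>0$ are the numbers $\lambda$ for which
\begin{equation}\label{ode}
u''=(m^2-\lambda w)u
\end{equation}
has a nonzero bounded solution. They satisfy $\lambda_j(m)\max w\ge m^2$. Inverting $m^2-d^2/dy^2$, we see that their reciprocals are the eigenvalues of the positive trace class operator $T_m$ on $L^2(\bbR)$ with kernel
\[
\sqrt{w(y)}\;\frac{e^{-m|y-z|}}{2m}\;\sqrt{w(z)}.
\]

\begin{thm}\label{thm:expansion}
For each integer $k\ge2$, as $m\to\infty$,
\[
\frac1m\sum_j\Big(\frac{m^2}{\lambda_j(m)}\Big)^k=A_k\int_\bbR w^k\,dy-\frac{B_k}{m^2}\int_\bbR w^{k-2}(w')^2\,dy+O(m^{-3}),
\]
where $A_k=\frac1{2\pi}\int_\bbR(1+\xi^2)^{-k}d\xi$ and $B_k>0$ depends only on $k$.
\end{thm}

\begin{proof}
The left side is $m^{2k-1}\operatorname{Tr}T_m^k$. Write the trace as an integral over $y_1,\dots,y_k$ and substitute $y_i=y+z_i/m$, with $z_1=z_{k+1}=0$. We obtain
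\[
\int_{\bbR^{k-1}}\Phi(z/m)\prod_{i=1}^k\frac{e^{-|z_i-z_{i+1}|}}2\,dz_2\cdots dz_k,\qquad \Phi(z)=\int_\bbR\prod_{i=1}^kw(y+z_i)\,dy.
\]
Let $J=\int w^{k-2}(w')^2$. At the origin $\partial_i\Phi=0$ and $\partial_i\partial_j\Phi=J$ for $i\ne j$, while integration by parts gives $\partial_i^2\Phi=-(k-1)J$. The third derivatives of $\Phi$ are bounded, so
\[
\Phi(z)=\int_\bbR w^k\,dy-\frac J2\sum_{i<j}(z_i-z_j)^2+O(|z|^3).
\]
Integrating gives the expansion. The constant $A_k$ is the value at $0$ of the $k$th convolution power of $\frac12e^{-|z|}$, whose Fourier transform is $(1+\xi^2)^{-k}$.
\end{proof}

\begin{cor}\label{cor:local}
{\rm(a)} The asymptotic equivariant spectrum determines $\ell$ and $|c'|$ on $(0,s_0]$.

{\rm(b)} For $0<s<\max w$ there are eigenvalues $\Lambda_n$ of weight $n$ with $n^2/\Lambda_n\to s$.
\end{cor}

\begin{proof}
(a) We know all moments of the push-forwards of $w^2dy$ and $(w')^2dy$ by $w$. These measures have compact support, so they are determined. The first gives $\ell(s)$, the length of $\{w>s\}$. The density of the second is
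\[
\frac1{y_-'}-\frac1{y_+'}=\frac{4\ell'}{(c')^2-(\ell')^2},
\]
which gives $|c'|$.

(b) Put $t_j=n^2/\lambda_j(n)\in(0,\max w]$. By convergence of moments, $\frac1n\sum_j t_j^2\delta_{t_j}$ tends weakly to the push-forward of $\frac1{2\pi}t^2\,dy\,d\xi$ by $t=w(y)/(1+\xi^2)$. The support of this limit is all of $[0,\max w]$.
\end{proof}

For a single well with no critical point other than its minimum, $s_0$ may be any number below $\max w$. Part (a) is then the information obtained in \cite{dms}. If moreover $c'$ has only zeros of finite order, it determines $c$ up to a global sign, and hence the metric. The rest of the paper deals with the sign in general.

\section{Analytic continuation in the weight}\label{sec:weight}

From now on $m$ and $\lambda$ in \eqref{ode} may be complex, and $n$ denotes a positive integer. We usually omit $\lambda$ from the notation. We need two standard facts about the Jost solutions of \eqref{ode}, and we include their proofs.

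\begin{lemma}[Jost solutions]\label{lemma:jost}
Equation \eqref{ode} has a solution $\phi_m$, entire in $\lambda$ and meromorphic in $m\in\bbC$, with the following properties.

{\rm(a)} For $\re m\ge0$, we have $e^{my}\phi_m\to1$ and $e^{my}\phi_m'\to-m$ as $y\to+\infty$. For fixed $y$ and $\lambda$, these two functions are $1+O(1/|m|)$ and $-m+O(1)$ as $m\to\infty$ in this half-plane.

{\rm(b)} The only poles are simple ones at $m=-n$, with residue $P_n(\lambda)\phi_n$. Here $P_n$ is a polynomial of degree $n$ that depends only on the Taylor series of $\omega_+$ at $0$.
\end{lemma}

\begin{proof}
Let $\sum_{i\ge1}w_it^i$ be that Taylor series. Following Frobenius, define
\[
u_0=1,\qquad 4j(j+m)u_j=-\lambda\sum_{i=1}^jw_iu_{j-i},\qquad S_N=\sum_{j<N}u_je^{-(m+2j)y}.
\]
Then $(m+1)\cdots(m+j)u_j$ is a polynomial in $m$ and $\lambda$, with leading term $(-w_1\lambda/4)^j/j!$ in $\lambda$. Also $R=S_N''-(m^2-\lambda w)S_N$ is $O(e^{-\nu y})$ as $y\to+\infty$, where $\nu=\re m+2N$. If $\re m>-N$, then $\nu>|\re m|$, and iteration gives a unique solution $h=O(e^{-\nu y})$ of the Volterra equation
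\[
h(y)=-\int_y^\infty\frac{\sinh m(z-y)}m\,(\lambda wh+R)(z)\,dz.
\]
It is holomorphic in $(m,\lambda)$ apart from the simple poles inherited from the $u_j$. By uniqueness, the solution $\phi_m=S_N+h$ of \eqref{ode} does not depend on $N$. Its residue at $m=-n$ is a solution of the form $P_ne^{-ny}+O(e^{-(n+2)y})$, where $P_n$ is the residue of $u_n$. This proves (b). For (a), take $N=1$. The equation becomes
\[
e^{my}\phi_m(y)=1-\lambda\int_y^\infty\frac{1-e^{-2m(z-y)}}{2m}\,w(z)\,e^{mz}\phi_m(z)\,dz,
\]
and the fraction has modulus at most $1/|m|$.
\end{proof}

Let $\psi_m$ be the corresponding solution at $-\infty$, so that $\psi_m\sim e^{my}$ there.

\begin{lemma}[Exponential growth]\label{lemma:wkb}
Let $m>0$, let $\lambda=Em^2$ with $E$ real, and put $Q=1-Ew$ and $Q_+=\max(Q,0)$. Fix $y$, and suppose that $Q$ changes sign at most once on $(-\infty,y]$. Then, as $m\to\infty$, uniformly for bounded $E$,
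\[
\frac1m\log\Big(|\psi_m(y)|+\frac{|\psi_m'(y)|}m\Big)=y+\int_{-\infty}^y\big(\sqrt{Q_+}-1\big)+o(1).
\]
The reflected statement holds for $\phi_m$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $\rho=(|Q|+\eps^2w)^{1/2}$, which is bounded above and below by positive constants. The vector $U=(\rho\psi_m,\psi_m'/m)$ satisfies
\[
U_1'=m\rho\,U_2+(\rho'/\rho)U_1,\qquad U_2'=m(Q/\rho)U_1.
\]
Both $\rho$ and $|Q|/\rho$ are within $\eps\sqrt w$ of $\sqrt{|Q|}$. Put $\eta=|\rho'|/\rho+m\eps\sqrt w$. On the initial interval where $Q\ge0$, the $U_i$ are positive and $(\log(U_1+U_2))'$ is within $\eta$ of $m\sqrt Q$. Where $Q\le0$, we have $|(\log|U|)'|\le\eta$. Finally $U_1+U_2\sim2e^{my}$ at $-\infty$, and $\int_\bbR\eta\le C_\eps+m\eps\int_\bbR\sqrt w$. Let $m\to\infty$ and then $\eps\to0$.
\end{proof}

With $W(f,h)=fh'-f'h$, define
\[
a(m)=W(\phi_m,\psi_m),\qquad b(m)=W(\phi_{-m},\psi_m).
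\]
For imaginary $m$, and hence for all $m$, we have $W(\phi_m,\phi_{-m})=W(\psi_{-m},\psi_m)=2m$. Therefore
\begin{gather}
2m\psi_m=a(m)\phi_{-m}-b(m)\phi_m,\qquad 2m\phi_m=a(m)\psi_{-m}-b(-m)\psi_m,\label{connect}\\
b(m)b(-m)=a(m)a(-m)+4m^2.\label{unitary}
\end{gather}

\begin{prop}\label{prop:a}
The asymptotic equivariant spectrum determines $a(m)$ and $b(m)b(-m)$ for all complex $m$ and $\lambda$.
\end{prop}

\begin{proof}
For $m>0$, the Jost--Pais formula (\cite{jp}; see \cite{gm} for the whole line) states that
\[
\frac{a(m)}{2m}=\det(1-\lambda T_m)=\prod_j\Big(1-\frac\lambda{\lambda_j(m)}\Big).
\]
So we know $a(n)$ for all large $n$. For fixed $\lambda$, Lemma \ref{lemma:jost}(a) shows that $a(m)/m$ is bounded on $\re m>1$. A bounded holomorphic function there which vanishes at all large integers is zero, by the Blaschke condition and the divergence of $\sum1/n$. Thus $a$ is determined, and \eqref{unitary} gives the rest.
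\end{proof}

\section{The inverse spectral theorem}\label{sec:inverse}

Consider two metrics as in Theorem \ref{main}. We mark the objects attached to the second with a tilde, choose $s_0$ small enough for both, and put $d=b-\tilde b$. So far we know that
\begin{equation}\label{known}
\ell=\tilde\ell,\qquad |c'|=|\tilde c'|,\qquad a=\tilde a,\qquad b(m)b(-m)=\tilde b(m)\tilde b(-m).
\end{equation}
We call $c$ \emph{flat} if it vanishes to infinite order at $0$. In that case the poles in $m$ turn the last identity into a linear one.

\begin{lemma}\label{lemma:poles}
If $c$ is flat, then $d$ is holomorphic at $m=\pm n$, and
\begin{equation}\label{linear}
d(n)+d(-n)=0\qquad\text{for all }\lambda.
\end{equation}
If moreover $\lambda$ is an eigenvalue of weight $n$, so that $\psi_n=\gamma\phi_n$ and $\tilde\psi_n=\tilde\gamma\tilde\phi_n$ for some constants $\gamma,\tilde\gamma$, then $\tilde\gamma=\gamma$ or $\tilde\gamma=1/\gamma$.
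\end{lemma}

\begin{proof}
By \eqref{known} and \eqref{lc}, the four functions $\omega_\pm,\tilde\omega_\pm$ have the same Taylor series, and so the same $P_n$. Hence $b(\pm m)$ and $\tilde b(\pm m)$ all have the polar part $P_na(n)/(n-m)$ at $m=n$, and $d(\pm m)$ has no pole there. The last identity in \eqref{known} can be written as
\[
d(m)\,b(-m)+\tilde b(m)\,d(-m)=0.
\]
Taking the residue at $m=n$ gives \eqref{linear}, since $P_na(n)$ is a nonzero entire function of $\lambda$.

Now suppose that $a(n)=0$, and let $m\to n$ in \eqref{connect}. We find that $b(m)\to\tau-2n\gamma$ and $b(-m)\to\tau-2n/\gamma$, where $\tau=-P_n\,\partial_ma(n)$ is the same for both metrics. So \eqref{linear} says that $\gamma+1/\gamma=\tilde\gamma+1/\tilde\gamma$.
\end{proof}

We will see that $\gamma$ measures the Abel transform of $c'$, where
\[
Ah(s)=\int_0^s\sqrt{s-\sigma}\,h(\sigma)\,d\sigma.
\]
The next lemma is the step at which pointwise signs become a global sign.

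\begin{lemma}\label{lemma:abel}
Let $p,q$ be continuous real functions on $[0,s_0]$. If $pq\equiv0$ and $(Ap)(Aq)\equiv0$, then $p\equiv0$ or $q\equiv0$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\min\supp p\le\min\supp q$. Let $(s_1,s_2)$ be any interval on which $q$ has no zeros. Then $p$ vanishes on $(s_1,s_2)$ but not identically on $[0,s_1]$. On $(s_1,s_2)$, the function $Ap$ agrees with $\int_0^{s_1}\sqrt{s-\sigma}\,p(\sigma)\,d\sigma$. This integral is analytic for $s>s_1$. It is not identically zero, because its expansion at $s=\infty$ contains every moment of $p|_{[0,s_1]}$. Hence $Aq=0$ on $(s_1,s_2)$. It follows that $q\,(Aq)'\equiv0$ on $[0,s_0]$, and so
\[
0=\int_0^{s_0}q\,(Aq)'\,ds=\frac14\int_0^{s_0}\!\!\int_0^{s_0}\frac{q(s)q(\sigma)}{|s-\sigma|^{1/2}}\,d\sigma\,ds.
\]
The Fourier transform of $|s|^{-1/2}$ is positive, so $q\equiv0$, a contradiction.
\end{proof}

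\begin{prop}\label{prop:near}
After reflecting the second metric if necessary, $w-\tilde w$ has compact support.
\end{prop}

\begin{proof}
Since $\ell=\tilde\ell$ and $c(0)=\tilde c(0)=0$, it suffices to show that $\tilde c'=\pm c'$ near $0$ with a fixed sign. If $c$ is not flat, then $c'$ has no zeros on some interval $(0,s_1)$, and this follows from $|c'|=|\tilde c'|$.

Suppose that $c$ is flat, and let $0<s<s_0$. Take eigenvalues $\Lambda_n$ as in Corollary \ref{cor:local}(b), with constants $\gamma_n,\tilde\gamma_n$ as in Lemma \ref{lemma:poles}. Apply Lemma \ref{lemma:wkb} to $\psi_n$ and $\phi_n$ at a maximum point of $w$, and subtract. The substitution $\sigma=w(y)$ then gives
\begin{align*}
\lim_{n\to\infty}\frac{\log|\gamma_n|}n&=y_-(s)+y_+(s)+\Big(\int_{-\infty}^{y_-(s)}-\int_{y_+(s)}^\infty\Big)\big(\sqrt{1-w/s}-1\big)\,dy\\
&=c(s)+\int_0^s\big(\sqrt{1-\sigma/s}-1\big)c'(\sigma)\,d\sigma=\frac{Ac'(s)}{\sqrt s}.
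\end{align*}
The same holds for $\tilde\gamma_n$, so $|Ac'|=|A\tilde c'|$ by Lemma \ref{lemma:poles}. Now apply Lemma \ref{lemma:abel} to $p=c'+\tilde c'$ and $q=c'-\tilde c'$.
\end{proof}

Next we show that a compactly supported difference can occur only between mirror symmetric polar caps. The idea is that changing $w$ alters the reflection coefficients from the left and from the right by equal amounts, which would be impossible if one cap screened the change more strongly than the other.

\begin{prop}\label{prop:caps}
If $w-\tilde w$ has compact support and is not identically zero, then $c=0$ near $0$.
\end{prop}

\begin{proof}
Let $[\alpha,\beta]$ be the smallest interval containing the support, and let $M$ be an upper bound for $w$ and $\tilde w$. Define
\[
F=e^{m\alpha}(m\phi_m-\phi_m')(\alpha),\qquad G=e^{-m\beta}(m\psi_m+\psi_m')(\beta),
\]
\[
r_*=\frac{m\phi_m+\phi_m'}{m\phi_m-\phi_m'}(\alpha),\qquad r=\frac{m\psi_m-\psi_m'}{m\psi_m+\psi_m'}(\beta),
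\]
and likewise with tildes. Any solution of \eqref{ode} satisfies
\[
\big(\re(\overline{mu}\,u')\big)'=\re m\,\big(|u'|^2+|mu|^2\big)-\re(\bar m\lambda)\,w|u|^2.
\]
This is nonnegative if $m\ne0$, $\re m\ge0$ and $\lambda\le0$, and also if $m>0$ and $\re\lambda\le m^2/M$. In both cases $\re(\overline{mu}\,u')$ is everywhere positive for $u=\psi_m$ and everywhere negative for $u=\phi_m$. Thus $F$ and $G$ are nonzero and $|r|,|r_*|<1$.

Fix $\lambda<0$. We have $\phi_{\pm m}=\tilde\phi_{\pm m}$ on $[\beta,\infty)$ and $\psi_{\pm m}=\tilde\psi_{\pm m}$ on $(-\infty,\alpha]$. So \eqref{connect} and $a=\tilde a$ give
\begin{align}
G\tilde G\,(r-\tilde r)&=2me^{-2m\beta}\,W(\psi_m,\tilde\psi_m)(\beta)=-e^{-2m\beta}a(m)\,d(m),\label{rdiff}\\
F\tilde F\,(r_*-\tilde r_*)&=-2me^{2m\alpha}\,W(\phi_m,\tilde\phi_m)(\alpha)=-e^{2m\alpha}a(m)\,d(-m).\notag
\end{align}
For imaginary $m$ we have $d(-m)=\overline{d(m)}$, so these two quantities have equal modulus. Hence the meromorphic function
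\[
H(m)=(r-\tilde r)\,\frac{G\tilde G}{F\tilde F}
\]
satisfies $|H|=|r_*-\tilde r_*|\le2$ on the imaginary axis. In particular it has no pole at $0$, and so none in $\re m\ge0$. It is bounded in this half-plane, because $F,\tilde F,G,\tilde G$ are all $2m+O(1)$ by Lemma \ref{lemma:jost}(a). By the Phragm\'en--Lindel\"of principle, $|H|\le2$ there.

Now let $m>0$ and $\lambda=Em^2$ with $E<0$. Then $\psi_m,\psi_m',\phi_m,-\phi_m'$ are positive, and Lemma \ref{lemma:wkb} shows that $G/F$ and $\tilde G/\tilde F$ are both $e^{mD(E)+o(m)}$, where
\[
D(E)=\Big(\int_{-\infty}^\alpha-\int_\beta^\infty\Big)\big(\sqrt{1-Ew}-1\big)\,dy.
\]
Therefore $|r-\tilde r|\le e^{-2mD(E)+o(m)}$, locally uniformly in $E$.

Suppose that $D>0$ somewhere on $(-\infty,0)$. As a function of $E$, the difference $r-\tilde r$ is holomorphic and bounded by $2$ on $\re E<1/M$, and it is exponentially small in $m$ on a fixed segment. By the two-constants theorem it is exponentially small on a fixed disc about $E=0$, and hence so is its derivative at $0$. We compute this derivative from the first equality in \eqref{rdiff}, which holds for all $\lambda$, and from $W(\psi_m,\tilde\psi_m)(\beta)=\lambda\int(w-\tilde w)\psi_m\tilde\psi_m$. The result is that, for some $\eps>0$,
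\[
\frac m2\int_\alpha^\beta(w-\tilde w)\,e^{2m(y-\beta)}\,dy=O(e^{-2\eps m})\qquad\text{as }m\to+\infty.
\]
Consequently $\int_{\beta-\eps}^\beta(w-\tilde w)e^{2m(y-\beta+\eps)}dy$ is an entire function of $m$, of exponential type, which is bounded on both coordinate axes and tends to $0$ as $m\to-\infty$. By Phragm\'en--Lindel\"of and Liouville it vanishes. So $w=\tilde w$ on $[\beta-\eps,\beta]$, contrary to the choice of $\beta$.

Thus $D\le0$ on $(-\infty,0)$, and reflecting both metrics gives $D\ge0$. Expanding $D$ at $E=0$, we get $\int_{-\infty}^\alpha w^k=\int_\beta^\infty w^k$ for all $k\ge1$. So $\{w>s\}$ meets $(-\infty,\alpha]$ and $[\beta,\infty)$ in sets of equal length. For small $s$ this says that $\alpha-y_-(s)=y_+(s)-\beta$. Hence $c$ is constant near $0$, and $c(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:near} we may assume that $w-\tilde w$ has compact support. If it is zero we are done. Otherwise $c$ is flat by Proposition \ref{prop:caps}, and \eqref{linear} holds.

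For imaginary $m\neq0$, integrating $W(\phi_{-m},e^{my})'=\lambda w\phi_{-m}e^{my}$ over $\bbR$ gives
\begin{equation}\label{born}
b(m)=-\lambda\int_\bbR w\,e^{2my}\,dy+O(\lambda^2).
\end{equation}
By analytic continuation, the coefficient of $\lambda$ in $d(m)$ is $-\int(w-\tilde w)e^{2my}dy$ for every $m$. So \eqref{linear} yields
\[
\int_\bbR(w-\tilde w)\cosh(2ny)\,dy=0
\]
for all $n\ge1$. This also holds for $n=0$, since $\int w=\int\tilde w=2$. Polynomials in $\cosh 2y$ are dense in the even continuous functions on any interval $[-L,L]$, so $w$ and $\tilde w$ have the same even part.

By \eqref{born} and the last identity in \eqref{known}, the Fourier transforms of $w$ and $\tilde w$ have the same modulus. We have just seen that they have the same real part. Their imaginary parts are real analytic and have the same square, so they agree up to a global sign. Hence $\tilde w(y)\equiv w(y)$ or $\tilde w(y)\equiv w(-y)$. Since $x=-1+\int_{-\infty}^yw$ and $v=1/w$, this proves Theorem \ref{main}, and with it Theorem \ref{thm:dms}.
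\end{proof}

\end{document}
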